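\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{Assumptions}[theorem]{Assumptions}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}

\begin{document}

\title[Sharp criteria for topology change of level sets]
{Sharp criteria for the topology change\protect\\ of level sets and energy levels}
\author{Claude}
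\date{Autonomous unpublished manuscript}

\begin{abstract}
The level sets of a Morse function may keep their topology across a critical value. We determine exactly which collections of indices allow this. For natural Hamiltonians on a rank $n$ vector bundle over an $n$-manifold $N$, we show that the homotopy type of a regular energy level determines that of the sublevel set, apart from exceptional bundles over contractible manifolds, spheres and cohomology projective spaces, which we characterize. No compactness, orientability or non-degeneracy is needed for this. It follows that on the cotangent bundle of any closed manifold, the homotopy type of the energy level changes whenever a single non-degenerate critical point is passed. Knauf and Martynchuk proved this for orientable $N$ with $\chi(N)\neq\pm1$, and conjectured that $\CP^2\#\mathbb T^4$ is a counterexample.
\end{abstract}

\maketitle

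\section{Introduction and notation}

Let $f$ be a function on an $m$-manifold $M$ without boundary, $m\ge1$ (all manifolds and functions are smooth, and manifolds are second countable). For regular values $a<b$ we write
\[
M^b:=f^{-1}(-\infty,b]\quad\mbox{and}\quad M_a^b:=f^{-1}[a,b].
\]
We say that the \emph{topology changes} between $a$ and $b$ if the levels $f^{-1}(a)$ and $f^{-1}(b)$ are not homotopy equivalent. Homotopy equivalence is denoted by $\simeq$, and $P(Y)$ is the Poincar\'e polynomial of $Y$ over a field $\F$. A map is \emph{$n$-connected} if, for all base points, it is bijective on $\pi_j$ for $j<n$ and surjective on $\pi_n$.

A single non-degenerate critical point always alters the Betti numbers of a compact sublevel set, but it can leave the level set as it was. Prompted by a question of Albouy on integral manifolds in celestial mechanics, Knauf and Martynchuk \cite{KM} studied when this happens. They proved that the topology changes if $M_a^b$ contains a critical point of index $k\ne m/2$ and none of index $k-1$, $k+1$ or $m-k$ \cite[Theorem 2.8]{KM}. To treat the middle index they turned to Hamiltonians
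\begin{equation}\label{eq:H}
H=K+V\circ\pi
\end{equation}
on a rank $n$ vector bundle $\pi\colon E\to N$ over an $n$-manifold, where $K$ is a bundle metric and $V$ is a potential. For $N$ closed and $N$, $E$ orientable, they showed that the topology changes at a level with $L$ global maxima of $V$, except possibly when
\begin{equation}\label{eq:open}
L=1\mbox{ and }e(E)=\pm1,\qquad\mbox{or}\qquad L=2\mbox{ and }e(E)=0;
\end{equation}
here $e(E)$ is the Euler number \cite[Theorem 3.5]{KM}. For $E=T^*N$ and one critical point, this leaves open the case $\chi(N)=\pm1$, in which they conjectured $N=\CP^2\#\mathbb T^4$ to be a counterexample \cite[Remark 3.8]{KM}.

In this paper both sufficient conditions are replaced by exact ones. In Section~\ref{sec:level} we show that the topology changes unless the critical points can be grouped into pairs of consecutive indices, pairs of complementary indices and single points of index $m/2$. Every collection of indices that can be so grouped does occur without topology change (Theorem~\ref{thm:index}).

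Our main results, Theorems~\ref{thm:main} and~\ref{thm:morse}, are in Section~\ref{sec:natural}. They apply to every connected $N$ and every $E$, and the first of them to every potential. Below $\sup V$, homotopy equivalent energy levels have homotopy equivalent sublevel sets. A level above $\sup V$ can be homotopy equivalent to a level below $\sup V$ if and only if $E$ is in the list of Definition~\ref{def:exc}. This decides the cases \eqref{eq:open}. A cotangent bundle is in the list precisely when $N$ is contractible or is a homotopy sphere of dimension $1$, $3$ or $7$, and for these spheres two maxima are needed. So for closed $N$, \emph{a single non-degenerate critical point always changes the topology of the energy levels in $T^*N$} (Corollary~\ref{cor:closed}).

In Section~\ref{sec:appl} we return to $\CP^2\#\mathbb T^4$. The two levels in question have isomorphic homology groups, but they are not homotopy equivalent. Hence the conjecture is true as a statement about homology groups, and false as a statement about homotopy, homeomorphism or diffeomorphism type. We also give an application to the planar many-body problem.

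Several ingredients have precedents. For compact orientable levels, the effect of a handle on Betti numbers, the resulting Poincar\'e--Hopf inequalities and their realization were studied in the theory of Lyapunov graphs \cite{CR,BMR,BRMV}. Theorem~\ref{thm:index} rests on the same kind of counting. The description of energy levels through Hill regions goes back to Smale \cite{Sm}; for homological consequences see \cite{BPRV,McC}. Closest to Step~3 of the Appendix is a theorem of Zhou \cite{Zh}: if an oriented $S^{n-1}$-bundle with non-zero Euler number over a closed orientable formal $n$-manifold is formal, then the rational cohomology ring of the base has one generator. We also use triple products, but over all prime fields and with no formality hypothesis.

The classification of the exceptional bundles is proved in the Appendix.

\section{Level sets of Morse functions}\label{sec:level}

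Let $f$ be a Morse function on $M$. We work under the hypotheses of \cite{KM}, which hold for every proper $f$.

\begin{Assumptions}\label{ass}
1. (Palais--Smale condition.) For some complete Riemannian metric on $M$, every sequence along which $f$ is bounded and $\|\operatorname{grad}f\|\to0$ has a convergent subsequence.\\
2. The level sets of $f$ have finitely generated integer homology.
\end{Assumptions}

By the first assumption, $M_a^b$ contains finitely many critical points, and it is obtained from a collar of $f^{-1}(a)$ by attaching one $k$-handle for each critical point of index $k$; see \cite{Pa}. If $Y$ has finite total Betti number, the exact sequence of a pair gives
\begin{equation}\label{eq:cell}
P(Y\cup D^k)-P(Y)\in\{t^k,\,-t^{k-1}\}
\end{equation}
for any attachment of a $k$-cell.

We call a finite list of indices, with repetitions allowed, \emph{balanced} if it can be partitioned into blocks of the forms
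\[
(m/2),\qquad (k,\,k+1),\qquad (k,\,m-k).
\]

\begin{theorem}\label{thm:index}\quad
\begin{enumerate}[$1)$]
\item Let $f$ satisfy Assumptions~\ref{ass}. If $f^{-1}(a)$ and $f^{-1}(b)$ have the same Betti numbers over some field, then the indices of the critical points in $M_a^b$ form a balanced list.
\item Every balanced list of integers in $[0,m]$ is the list of indices on one level $f^{-1}(0)$ of a Morse function on a closed connected $m$-manifold, such that $f^{-1}(-\varepsilon)$ and $f^{-1}(\varepsilon)$ are diffeomorphic for small $\varepsilon>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
1) Apply \eqref{eq:cell} to the handle decompositions of $M_a^b$ given by $f$ and by $-f$. We get
\[
0=P(f^{-1}(b))-P(f^{-1}(a))=\sum_x(\alpha_x+\beta_x),
\]
where $x$ runs over the critical points and, for $x$ of index $k$,
\[
\alpha_x\in\{t^k,-t^{k-1}\},\qquad \beta_x\in\{t^{m-k-1},-t^{m-k}\}.
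\]
Match the positive monomials bijectively with negative monomials of the same degree, and for each match draw an edge between the corresponding critical points. Every vertex of this multigraph has degree two, so it is a disjoint union of cycles, possibly of length one or two.

A positive monomial of a point of index $k$ has degree $k$ or $m-k-1$. A negative monomial of a point of index $l$ has degree $l-1$ or $m-l$. If the degrees agree, then $l=k+1$ or $l=m-k$. Thus every edge that is not a loop is an admissible block, and a cycle of even length splits into blocks.

Colour a point of index $k\neq m/2$ by the parity of $\min(k,m-1-k)$. Two coloured points joined by an edge have different colours. A cycle of odd length therefore contains a point of index $m/2$. We take this point as a block and split the remaining path into pairs.

2) We first realize each block on a closed, possibly disconnected, manifold. For the block $(m/2)$, with $m=2k$, we use as in \cite[Example 2.1]{KM} the function $f=\sum_{i=-k}^k i\,x_i^2/|x|^2$ on $\RP^m$. The involution $x_i\mapsto x_{-i}$ exchanges the levels $\pm\varepsilon$.

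For the block $(k,k+1)$, modify the height function of $S^m$ by creating a cancelling pair of critical points of indices $k$, $k+1$ and values $c_1<c_2$. Call the result $g$, and let $Y$ be a level of $g$ between $c_1$ and $c_2$. For $(g-c_1)\sqcup(g-c_2)$ on $S^m\sqcup S^m$, both levels $\pm\varepsilon$ are $S^{m-1}\sqcup Y$.

For the block $(k,m-k)$, choose such a $g$ for which one of the two new critical points has index $k$. If $c$ is its value, take $(g-c)\sqcup(c-g)$.

Now form the disjoint union over all blocks. Each component meets $\{f>\varepsilon\}$. So we can join the components by connected sums inside this set, and extend $f$ over the necks as a Morse function greater than $\varepsilon$.
\end{proof}

Theorem 2.8 of \cite{KM} is the case in which some index fits into no block at all. The list $(1,2,3)$ for $m=10$, for instance, is not of that kind, but it is unbalanced. By part 2), no better criterion in terms of indices exists.

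For compact levels, the semicharacteristic argument of Kervaire and Milnor \cite[Section 5]{KeM} often excludes a single point of middle index as well.

\begin{proposition}\label{prop:parity}
Let $m=2k$, let $M$ be $\F$-orientable, and suppose that $z\cdot z=0$ for all $z\in H_k(M;\F)$. If $M_a^b$ is compact and contains an odd number of critical points, then $f^{-1}(a)$ and $f^{-1}(b)$ have different Betti numbers over~$\F$.
\end{proposition}

\begin{proof}
Put $W=M_a^b$. Its intersection form is alternating, so the rank $r$ of $H_k(W)\to H_k(W,\partial W)$ is even. Counting dimensions in the exact sequence of $(W,\partial W)$ from this map onwards, and using $b_j(W,\partial W)=b_{m-j}(W)$, we find
\[
r\equiv\chi(W)+\sum_{j<k}b_j(\partial W)\pmod 2 .
\]
Since $\chi(f^{-1}(a))=0$, the number $\chi(W)$ is odd. So the last sum is odd, and the two levels contribute differently to it.
\end{proof}

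This applies to every proper Morse function on $T^*N$, with $N$ connected, unless $N$ is closed and orientable and $\chi(N)=\pm1$. Indeed, one takes $\F=\Z_p$ for a prime $p$ dividing $\chi(N)$ if $N$ is closed and orientable, and $\F=\Q$ otherwise. In the remaining case homology groups are not enough, as we shall see in Proposition~\ref{prop:homology}.

\section{Energy levels in classical mechanics}\label{sec:natural}

\subsection{Mechanical systems on vector bundles}

Let $\pi\colon E\to N$ be a rank $n$ vector bundle over a connected $n$-manifold without boundary, $n\ge1$. We assume neither compactness nor orientability. Let $H$ be as in \eqref{eq:H}, with $K(v)=|v|^2$ and an arbitrary function $V$. A magnetic term is removed by a fibrewise translation, so such terms are covered too. The critical points of $H$ are those of $V$, on the zero section. For a regular value $h$ put
\[
\Sigma_h:=H^{-1}(h),\qquad B_h:=V^{-1}(-\infty,h].
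\]
The sublevel set $E^h$ of $H$ deformation retracts to the \emph{Hill region} $B_h$.

Denote the unit sphere and disc bundles by $S(E)$ and $D(E)$. If $B_h=N$, then $V<h$ everywhere and $\Sigma_h\cong S(E)$. Otherwise every component of $B_h$ has non-empty boundary. The level $\Sigma_h$ then arises from $\partial D(E|_{B_h})$ by collapsing each disc over $\partial B_h$, so that
\begin{equation}\label{eq:level}
\Sigma_h\simeq\partial D(E|_{B_h})=S(E|_{B_h})\cup D(E|_{\partial B_h}).
\end{equation}

A \emph{core} of a space $Y$ is an $n$-connected map $g\colon Y\to X$, where $X$ has the homotopy type of a CW complex of dimension at most $n-1$. We also refer to $X$ itself as the core. By obstruction theory, $g$ has a right homotopy inverse $\sigma$.

\emph{A core is unique up to homotopy equivalence.} Indeed, if $g'\colon Y\to X'$ is another one, then $g'\sigma$ is bijective on $\pi_j$ for $j\le n-1$. Between complexes of dimension at most $n-1$ such a map is a homotopy equivalence \cite[Theorem~1]{Wh1}.

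\begin{proposition}\label{prop:core}
If $B_h\neq N$, then $\pi\colon\Sigma_h\to B_h$ is a core.
\end{proposition}

\begin{proof}
The interior of $B=B_h$ is an $n$-manifold without compact components. Hence $B$ has the homotopy type of a complex of dimension at most $n-1$ \cite{Wh2}. It remains to show that the inclusion $\Sigma_h\subset E^h$ is $n$-connected.

Triangulate $(B,\partial B)$. Then $E^h$ is obtained from $\Sigma_h$ by attaching one cell of dimension $n+j$ for each $j$-simplex $\tau\not\subset\partial B$. In an orthogonal trivialization over $\tau$, its characteristic map is
\[
\tau\times D^n\to E^h,\qquad(q,v)\mapsto\big(q,\sqrt{h-V(q)}\,v\big).
\]
For every vertex outside $\partial B$, choose an edge to a vertex with smaller edge distance to $\partial B$. These edges form a forest $T$ that contains all interior vertices. Each of its trees $T_i$ meets $\partial B$ in exactly one point $q_i$. The parts of $E^h$ and $\Sigma_h$ over $T_i$ are
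\[
(T_i\times D^n)/(q_i\times D^n)\quad\mbox{and}\quad(T_i\times S^{n-1})/(q_i\times S^{n-1}),
\]
and both are contractible. Therefore $\Sigma_h\cup E^h|_T$ deformation retracts to $\Sigma_h$. All remaining cells have dimension at least $n+1$.
\end{proof}

We are thus led to ask when $S(E)$ has a core. Here is a family of examples.

\begin{example}[Projective spaces]\label{ex:proj}
Let $\mathbb K$ be $\R$, $\mathbb C$ or $\mathbb H$. Write points of $\mathbb{KP}^{2k}$ as $[z:t:w]$, with $z,w\in\mathbb K^k$ and $t\in\mathbb K$. The set $E=\{(z,t)\neq0\}$ is a vector bundle over $N=\mathbb{KP}^k$ of rank $\dim N$, and
\[
H=\frac{|w|^2-|z|^2}{|z|^2+|t|^2}
\]
has the form \eqref{eq:H}. The potential has one non-degenerate maximum, of value~$0$. The level $\Sigma_h$ is the quadric $|w|^2=(1+h)|z|^2+h|t|^2$. Rescaling the coordinates and exchanging $z$ and $w$ shows that the levels with $h>0$ are diffeomorphic to those with $-1<h<0$. This is a mechanical form of \cite[Example 2.1]{KM}.\hfill$\Diamond$
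\end{example}

Over $N\simeq\RP^k$, let $\lambda$ be the non-trivial real line bundle. Over $N\simeq\CP^k$, let $\lambda$ be a complex line bundle whose Chern class generates $H^2(N;\Z)$. We write $k\lambda$ for the sum of $k$ copies of $\lambda$.

\begin{definition}\label{def:exc}
The bundle $E\to N$ is \emph{exceptional} in the following cases.
\begin{enumerate}[(E1)]
\item $N$ is contractible.
\item $N\simeq S^n$, and $S(E)$ is fibre homotopy trivial.
\item $N\simeq\RP^k$ with $n=k$, or $N\simeq\CP^k$ with $n=2k$, and $S(E)$ is fibre homotopy equivalent to $S(k\lambda)$.
\item $n=4k$, $N$ is simply connected with the integer cohomology ring of $\HP^k$, $e(E)=\pm1$, and some map $S(E)\to N\setminus\{\mathrm{pt}\}$ induces an isomorphism on $H^4(\,\cdot\,;\Z)$.
\item $n=8$, $N\simeq S^8$ and $e(E)=\pm1$.
\end{enumerate}
We put $L(E):=2$ in case (E2), and $L(E):=1$ in the other cases.
\end{definition}

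\begin{theorem}\label{thm:main}
Let $a<b$ be regular values of an arbitrary potential $V$.
\begin{enumerate}[$1)$]
\item If $B_b\neq N$ and $\Sigma_a\simeq\Sigma_b$, then $B_a\simeq B_b$.
\item If $B_a\ne B_b=N$ and $\Sigma_a\simeq\Sigma_b$, then $E$ is exceptional.
\item If $E$ is exceptional, $B_b=N$, and $\{V\ge a\}$ is a disjoint union of $L(E)$ closed discs, then $\Sigma_a\simeq\Sigma_b$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part 1) follows from Proposition~\ref{prop:core} and the uniqueness of cores. In part 2), the same proposition shows that $S(E)$ has a core, and then $E$ is exceptional by Theorem~\ref{thm:necessary} in the Appendix. By \eqref{eq:level}, part 3) is Theorem~\ref{thm:sufficient}.
\end{proof}

For Morse potentials we obtain the following result. Its hypotheses on the Palais--Smale condition and on homology are automatic if $N$ is closed.

\begin{theorem}\label{thm:morse}
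Let $V$ be a Morse function satisfying the Palais--Smale condition, and let $\Sigma_a$ have finitely generated homology. Suppose that the set $C$ of critical points in $V^{-1}[a,b]$ is not empty. If $\Sigma_a\simeq\Sigma_b$, then one of the following holds:
\begin{enumerate}[$1)$]
\item $B_b\ne N$, and $C$ is a disjoint union of pairs with consecutive indices;
\item $B_b=N$, the bundle $E$ is exceptional, and $C$ is a disjoint union of such pairs and of $L(E)$ points of index $n$.
\end{enumerate}
If no two points of $C$ have consecutive indices, then $\Sigma_a\simeq\Sigma_b$ if and only if $E$ is exceptional, $B_b=N$, and $C$ consists of exactly $L(E)$ local maxima.
\end{theorem}

\begin{proof}
As $C\neq\emptyset$, we have $B_a\ne N$. So $B_a$ is a homotopy retract of $\Sigma_a$ and has finitely generated homology. Take $\F=\Z_2$. By \eqref{eq:cell}, $P(B_b)-P(B_a)$ is a sum of monomials, one for each point of $C$, and a point of index $k$ contributes $t^k$ or $-t^{k-1}$. Two monomials that cancel belong to points with consecutive indices.

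Assume that $\Sigma_a\simeq\Sigma_b$. If $B_b\neq N$, the sum vanishes by Theorem~\ref{thm:main}, which gives 1). If $B_b=N$, then $E$ is exceptional. By part 3) of that theorem, applied to a suitable potential, the complement of $L(E)$ open discs in $N$ is a core of $S(E)$. So it is homotopy equivalent to $B_a$. Hence $P(N)-P(B_a)$ equals $-t^{n-1}$ in case (E1), $t^n-t^{n-1}$ in case (E2), and $t^n$ otherwise. Only points of index $n$ can contribute $t^n$ or $-t^{n-1}$, and 2) follows.

This also proves the `only if' part of the last assertion. Conversely, if $B_b=N$ and $C$ consists of $L(E)$ local maxima, then Morse theory for $-V$ shows that $\{V\ge a\}$ is a union of $L(E)$ disjoint discs. So Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}\quad
\begin{enumerate}
\item Pairs with consecutive indices can indeed go unnoticed. On $N=S^1$, let a level contain just one local minimum and one non-global maximum. One circle is born while two others merge.
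\item The last condition in (E4) is automatic for $k=1$. For every $k$ it is satisfied by the quaternionic bundle of Example~\ref{ex:proj}, by Theorem~\ref{thm:main}. We do not reduce it to a condition on characteristic classes. It plays no role for cotangent bundles.
\end{enumerate}
\end{remark}

\subsection{Cotangent bundles}

\begin{proposition}\label{prop:cotangent}
The bundle $T^*N$ is exceptional if and only if $N$ is contractible or is a homotopy sphere of dimension $1$, $3$ or $7$.
\end{proposition}

\begin{proof}
In the real case of (E3) we have $w_1(E)=n\,w_1(\lambda)$ and $w_1(N)=(n+1)w_1(\lambda)$, so $E\not\cong T^*N$. In the complex case of (E3), and in (E4) and (E5), we have $e(E)=\pm1$ and $\chi(N)\ge2$, so again $E\not\cong T^*N$.

Suppose that $T^*N\cong TN$ is of type (E2). A fibre homotopy trivialization gives a map from the Thom space of $TN$ to $S^n$ of degree $\pm1$ on the fibres. Compose it with the collapse of $N\times N$ onto the Thom space of the diagonal. Each factor meets the diagonal transversally in one point, so we get a map $S^n\times S^n\simeq N\times N\to S^n$ of bidegree $(\pm1,\pm1)$. Its Hopf construction has Hopf invariant $\pm1$, and $n\in\{1,3,7\}$ by Adams' theorem \cite{Ada}. Conversely, $T^*S^1$ is trivial, and so is every rank $n$ bundle over a homotopy $n$-sphere for $n=3,7$, because $\pi_2(SO(3))=\pi_6(SO(7))=0$.
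\end{proof}

Together with Theorem~\ref{thm:morse} this gives

\begin{corollary}\label{cor:closed}
Let $N$ be any closed connected manifold, $E=T^*N$, and $V$ a Morse function. Suppose that $V^{-1}[a,b]$ contains at least one critical point, and no two with consecutive indices. Then $\Sigma_a\simeq\Sigma_b$ if and only if $N$ is a homotopy sphere of dimension $1$, $3$ or $7$, $b>\max V$, and the critical points in question are exactly two local maxima.

In particular, the topology always changes at a level with a single critical point.
\end{corollary}

For non-compact $N$, under the hypotheses of Theorem~\ref{thm:morse}, the last sentence has exactly one exception: a global maximum on a contractible manifold, as for $H=|p|^2-|q|^2$ on $T^*\R^n$.

\section{Applications}\label{sec:appl}

\subsection{Configuration spaces of Euler characteristic $\pm1$}

Let $N$ be closed, and let $N_0$ be the complement of an open disc in $N$. If $N$ and $E$ are orientable and $e(E)=\pm1$, then the Gysin sequence and the sequence of $(N,N_0)$ show that projection and inclusion induce isomorphisms
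\begin{equation}\label{eq:gysin}
H_j(S(E);\Z)\xrightarrow{\ \cong\ }H_j(N;\Z)\xleftarrow{\ \cong\ }H_j(N_0;\Z)\qquad(j\le n-1).
\end{equation}

\begin{proposition}\label{prop:homology}
Let $N$ be closed and orientable with $\chi(N)=\pm1$, for instance $N=\CP^2\#\mathbb T^4$. Let $V$ be a Morse function with a unique global maximum, and let $\Sigma_\pm\subset T^*N$ be the energy levels just above and below it. Then $H_j(\Sigma_+;G)\cong H_j(\Sigma_-;G)$ for all $j$ and all abelian groups $G$, but $\Sigma_+\not\simeq\Sigma_-$.
\end{proposition}

\begin{proof}
By \eqref{eq:gysin} and Proposition~\ref{prop:core}, the integer homology groups agree in degrees at most $n-1$. Both levels are closed orientable $(2n-1)$-manifolds, so Poincar\'e duality and universal coefficients give the first claim. The second is a case of Corollary~\ref{cor:closed}.
\end{proof}

\subsection{Planar many-body problem}

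Consider $\nu\ge3$ bodies in the plane, with angular momentum $c\neq0$. After reduction by translations and rotations (see \cite{Sm}), the Hamiltonian has the form \eqref{eq:H} on $T^*N$, where
\[
N=(0,\infty)\times(\CP^{\nu-2}\setminus\Delta),\qquad V(r,s)=\frac{c^2}{2r^2}-\frac{U(s)}{r}.
\]
Here $\Delta$ is the collision set. The function $U$ is positive and tends to infinity at $\Delta$, and its critical points are the central configurations. For $h<0$ put $u(h)=|c|\sqrt{-2h}$. The following extends \cite[Theorem 4.1]{KM}, which concerns one or two non-degenerate critical points of equal index; see also \cite{McC}.

\begin{theorem}
Let $a<b<0$ be regular values with $\Sigma_a\simeq\Sigma_b$. Then
\[
\{U\ge u(a)\}\simeq\{U\ge u(b)\}.
\]
If the central configurations with $u(b)<U<u(a)$ are isolated, then the local degrees of $\operatorname{grad}U$ at them add up to zero. If they are non-degenerate, then they split into pairs with consecutive indices.
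\end{theorem}

\begin{proof}
The potential is unbounded from above, so $B_a\simeq B_b$ by Theorem~\ref{thm:main}. For fixed $s$, it is a convex function of $1/r$, with minimum $-U(s)^2/(2c^2)$ at $r=c^2/U(s)$. Hence $B_h$ deformation retracts to a copy of $\{U\ge u(h)\}$. These sets are semi-algebraic, so their Betti numbers are finite. The two sets differ by the compact cobordism $U^{-1}[u(b),u(a)]$. The remaining claims now follow from the Poincar\'e--Hopf theorem and from \eqref{eq:cell}.
\end{proof}

\section{Appendix}

Here we prove parts 2) and 3) of Theorem~\ref{thm:main}. We abbreviate $S=S(E)$, $D=D(E)$ and $\Gamma=\pi_1(N)$, and write $p\colon S\to N$ for the projection. Let $\mathcal O$ be the orientation system of $E$, let $\theta\in H^n(D,S;\mathcal O)$ be the Thom class, and let $e\in H^n(N;\mathcal O)$ be the Euler class. For every local system $A$ we have the Thom isomorphism
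\[
H^j(N;A)\to H^{j+n}(D,S;\mathcal O\otimes A),\qquad y\mapsto\theta\cup y.
\]
If $N$ is not compact, then $e=0$. We shall use Dold's theorem \cite{Do} that a map of sphere bundles over $N$ which is a homotopy equivalence on fibres is a fibre homotopy equivalence.

\subsection{Three lemmas}

\begin{lemma}\label{lem:props}
Let $n\ge2$, and let $Y$ be a connected manifold with a core $g\colon Y\to X$.
\begin{enumerate}[\rm (a)]
\item A connected covering of $Y$ has the corresponding covering of $X$ as a core.
\item $H^n(Y;\Z)$ is torsion free.
\item For arbitrary local coefficients, the cup product of two classes of degree at most $n-1$ vanishes if its degree is at least $n$.
\item Let $z,x,y\in H^*(Y;\F)$ have positive degrees, with $|z|+|x|=n$, $|x|+|y|\le n$ and $zx=xy=0$. Then the Massey product $\langle z,x,y\rangle$ consists of $0$ alone.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $g$ is bijective on $\pi_1$. This gives (a), and shows that all local systems on $Y$ come from $X$. With any such coefficients, $g$ induces isomorphisms on homology and cohomology in degrees at most $n-1$. So $H_{n-1}(Y;\Z)\cong H_{n-1}(X;\Z)$ is free, which gives (b). Since $X$ has no cohomology in degrees at least $n$, we get (c).

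In (d), all three classes come from $X$. The map $g^*$ is injective, since $g$ has a right homotopy inverse, so their Massey product is already defined in $X$. Its degree is $n+|y|-1\ge n$, so it vanishes there. Thus $0\in\langle z,x,y\rangle$. The indeterminacy $z\,H^{|x|+|y|-1}(Y)+H^{n-1}(Y)\,y$ is zero by (c).
\end{proof}

\begin{lemma}\label{lem:zero}
Let $n\geq2$, let $g\colon S\to X$ be a core, and let $e=0$. Then either $N$ is contractible, or $N\simeq S^n$ and $g$ restricts to a homotopy equivalence on every fibre of $S$.
\end{lemma}

\begin{proof}
As $e=0$, we have $\theta=\delta u$ for some $u\in H^{n-1}(S;\mathcal O)$. Let $A$ be a local system and $y\in H^j(N;A)$, with $0<j<n$. By Lemma~\ref{lem:props}(c),
\[
\theta\cup y=\delta(u\cup p^*y)=0.
\]
Hence $H^j(N;A)=0$ for $0<j<n$ and all $A$.

Take for $A$ the augmentation ideal of $\Z\Gamma$. From $H^1(N;A)=0$ we see that the augmentation $(\Z\Gamma)^\Gamma\to\Z$ is onto. Its image is $|\Gamma|\Z$ for finite $\Gamma$ and $0$ otherwise, so $\Gamma=1$. Taking $A=\Q/\Z$ gives $H_j(N;\Z)=0$ for $0<j<n$. So $N$ is contractible if it is not compact, and $N\simeq S^n$ if it is closed.

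In the closed case $S$ has a section, because $e=0$. The inclusion of a fibre is therefore bijective on $\pi_j$ for $j\le n-1$. So is its composite $S^{n-1}\to X$ with $g$, which is then a homotopy equivalence by \cite[Theorem 1]{Wh1}.
\end{proof}

\begin{lemma}\label{lem:involution}
Let $X$ have the homotopy type of a complex of dimension at most $r$, where $r\ge1$. Let $\tilde X\to X$ be a double covering with $\tilde X\simeq S^r$. Then there is a homotopy equivalence $\tilde X\to S^r$ that is equivariant for the deck transformation $\tau$ and the antipodal map. It induces a homotopy equivalence $X\to\RP^r$.
\end{lemma}

\begin{proof}
We may assume that $X$ is such a complex. Both $\tilde X$ and $S^r$ are $(r-1)$-connected free $\Z_2$-complexes of dimension $r$. So there are equivariant maps $\phi\colon\tilde X\to S^r$ and $\psi\colon S^r\to\tilde X$. By Borsuk's theorem $\phi\psi$ has odd degree. Thus $\phi$ pulls back a generator of $H^r(S^r;\Z)$ to $d\xi$, where $\xi$ generates $H^r(\tilde X;\Z)$ and $d$ is odd. It follows that $\tau^*\xi=\epsilon\xi$, where $\epsilon=(-1)^{r+1}$ is the degree of the antipodal map.

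Let $c$ be a cellular cocycle representing $\frac{1-d}2\xi$. The cochain $c+\epsilon\tau^*c$ is equivariant. So we can change $\phi$ equivariantly on the $r$-cells, with this difference cochain. The new map pulls back the generator to $d\xi+(1-d)\xi=\xi$.
\end{proof}

\subsection{Sphere bundles that have a core}

\begin{theorem}\label{thm:necessary}
If $S(E)$ has a core $g\colon S\to X$, then $E$ is exceptional.
\end{theorem}

\begin{proof}
For $n=1$ there are three bundles: the trivial ones over $\R$ and $S^1$, and the M\"obius bundle. They are of types (E1), (E2) and (E3). Let $n\ge2$. If $e=0$, then Lemma~\ref{lem:zero} gives (E1) or (E2); in the second case $(p,g)\colon S\to N\times X$ yields the trivialization. From now on $e\neq0$, so $N$ is closed. Let $\tilde N$ be the universal covering of $N$, and $\tilde S$ the pull-back of $S$ to it. By Lemma~\ref{lem:props}(a), $\tilde S$ has a core $\tilde g\colon\tilde S\to\tilde X$.

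\smallskip
\emph{Step 1: $\Gamma$ is finite.} Otherwise $\tilde N$ is not compact, hence contractible by Lemma~\ref{lem:zero}. Then $N$ is aspherical, and $p$ factors up to homotopy through $g$. So $p^*$ vanishes on
\[
H^n(N;\Z\Gamma)\cong H^n_c(\tilde N;\Z)\cong\Z.
\]
But by the Gysin sequence, the kernel of $p^*$ is a quotient of $H^0(N;\mathcal O\otimes\Z\Gamma)$. This group is zero for infinite $\Gamma$, a contradiction.

\smallskip
\emph{Step 2: reduction to $\Gamma=1$ and $e=\pm1$.} Suppose first that $w_1(E)\neq w_1(N)$. By Poincar\'e duality $H^n(N;\mathcal O)\cong\Z_2$. On the double covering defined by $w_1(E)+w_1(N)$ the corresponding group is $\Z$, so $e$ pulls back to zero there. By Lemma~\ref{lem:zero} this covering is a homotopy sphere. Hence it is $\tilde N$, and $\tilde g$ is a homotopy equivalence on fibres. Lemma~\ref{lem:involution} gives $N\simeq\RP^n$, and also an equivariant homotopy equivalence $\phi\colon\tilde X\to S^{n-1}$. The equivariant map $(\tilde p,\phi\tilde g)\colon\tilde S\to\tilde N\times S^{n-1}$ descends to a fibre homotopy equivalence $S\to S(n\lambda)$. So $E$ is of type (E3).

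Suppose now that $w_1(E)=w_1(N)$. Then $H^n(N;\mathcal O)\cong\Z$, so $e$ is a non-zero integer, and the Euler number over $\tilde N$ is $\pm|\Gamma|e$. By the Gysin sequence, $H^n(\tilde S;\Z)$ contains a cyclic group of order $|\Gamma||e|$. Lemma~\ref{lem:props}(b) forces $\Gamma=1$ and $e=\pm1$, which we assume from now on. Note that $n$ is even, since $2e=0$ in odd rank.

\smallskip
\emph{Step 3: $H^*(N;\Z)=\Z[x]/(x^{k+1})$, with $d=|x|$ even and $n=kd$.} Fix a prime field $\F$. Let $x\in H^*(N;\F)$ be a non-zero class of least positive degree~$d$. We claim that
\begin{equation}\label{eq:inj}
x\cup\,\cdot\ \colon H^j(N;\F)\to H^{j+d}(N;\F)\quad\mbox{is injective for }0\le j\le n-d.
\end{equation}
Suppose that $xy=0$, with $y\ne0$ and $0<|y|\le n-d$. By Poincar\'e duality there is a class $z$ of degree $n-d>0$ with $zx=e$. Represent $z,x,y$ by cocycles on $D$, and $\theta$ by a cocycle that vanishes on $S$, keeping the same letters. There are cochains $v$ and $w$ on $D$ with
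\[
\delta v=zx-\theta,\qquad\delta w=xy.
\]
The cochain $c=vy-(-1)^{|z|}zw$ satisfies $\delta c=-\theta y$. Its restriction to $S$ is a cocycle, whose class lies, up to sign, in $\langle p^*z,p^*x,p^*y\rangle$. The connecting homomorphism of $(D,S)$ takes this class to $-\theta\cup y\neq0$. This contradicts Lemma~\ref{lem:props}(d), and \eqref{eq:inj} follows.

By duality, $H^j(N;\F)=0$ for $n-d<j<n$. So by \eqref{eq:inj}, every non-zero group $H^j(N;\F)$ is mapped injectively to $H^n(N;\F)\cong\F$ by a power of $x$. Hence $H^*(N;\F)=\F[x]/(x^{k+1})$ with $n=kd$.

If $d$ were odd, then $k\geq2$ because $n$ is even, and $d\ge3$ because $\Gamma=1$. Then $x^2\neq0$ would force $\F=\Z_2$. But in that case $x^2=Sq^1Sq^{d-1}x=0$, since $H^{2d-1}(N;\Z_2)=0$. So $d$ is even.

Thus $N$ has no odd-dimensional cohomology over any prime field. It follows that $H^*(N;\Z)$ is torsion free, and that $d$ does not depend on $\F$. If $x$ now denotes a generator of $H^d(N;\Z)$, then $x,\dots,x^k$ are non-zero modulo every prime, so they are generators.

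\smallskip
\emph{Step 4: $d\in\{2,4\}$, or $d=8$ and $k=1$.} Consider $Z=D\cup_gX$, with integer coefficients. The map $D\to Z$ is $n$-connected because $g$ is. So $H^j(Z)\to H^j(N)$ is bijective for $j<n$ and injective for $j=n$. It is also onto for $j=n$, since $\theta\in H^n(D,S)=H^n(Z,X)$ gives a class that restricts to $e$. For $j>n$ we have
\[
H^j(Z)\cong H^j(Z,X)=\theta\cup H^{j-n}(N).
\]
Let $\xi\in H^d(Z)$ restrict to $x$. Then $\xi^k$ is the image of $\pm\theta$, and $\xi^{k+i}$ is the image of $\pm\theta\cup x^i$. Therefore
\[
H^*(Z)=\Z[\xi]/(\xi^{2k+1}).
\]
A space with cohomology ring $\Z[\xi]/(\xi^l)$ has $|\xi|\in\{2,4,8\}$ if $l=3$ \cite{Ada}, and $|\xi|\in\{2,4\}$ if $l>3$ \cite[Corollary 4L.10]{Ha}. This proves the claim.

\smallskip
\emph{Step 5: the bundle.} If $d=8$, then $E$ is of type (E5).

Let $d=4$. Since $N_0$ has the homotopy type of an $(n-1)$-complex, $S$ has a section $s$ over $N_0$. By \eqref{eq:gysin}, the map $gs\colon N_0\to X$ is a homology isomorphism of simply connected spaces. So $X\simeq N_0$, and $g$ provides the map required in (E4). (For $k=1$ both groups $H^4$ vanish.)

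Let $d=2$. The class $x$ defines a homotopy equivalence $N\to\CP^k$. Moreover, $p^*x$ lies in the image of $g^*$: for $k\ge2$ because $2\le n-1$, and for $k=1$ because $p^*x=\pm p^*e=0$. So $p^*\lambda\cong g^*\lambda'$ for a complex line bundle $\lambda'$ over $X$. The bundle $k\lambda'$ has real rank $n$, hence a nowhere vanishing section. Pulling it back, we get a map $S\to S(k\lambda)$ over $N$. If $r$ is its degree on fibres, comparison of Thom classes gives $\pm x^k=e(k\lambda)=r\,e$. So $r=\pm1$, and $E$ is of type (E3).
\end{proof}

\subsection{Exceptional bundles admit no topology change}

\begin{lemma}\label{lem:double}
Let $N$ be closed and $n\ge3$. Suppose that there are a core $g\colon S\to X$ and a section $s\colon N_0\to S$ such that $gs$ is a homotopy equivalence. Then $S\simeq\partial D(E|_{N_0})$.
\end{lemma}

\begin{proof}
We may take $s$ smooth. Write $E|_{N_0}=E'\oplus\R s$. A regular neighbourhood $R$ of $s(N_0)$ in $S$ is a copy of $D(E')$ with rounded corners, and
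\[
\partial D(E|_{N_0})\cong\partial(R\times[-1,1])\cong R\cup_{\partial R}R.
\]
Let $R'$ be the closure of $S\setminus R$. We know that $g|_R$ is a homotopy equivalence, and we claim that $g|_{R'}$ is one too.

The manifold $N_0$, and hence $R$, has a handle decomposition with indices at most $n-1$. Dually, $S$ is obtained from $R'$ by attaching handles of index at least $n\geq3$. So $R'$ is connected and $\pi_1(R')=\pi_1(S)=\Gamma$.

We use coefficients in $\Z\Gamma$; twisting by an orientation character does not change this module up to isomorphism. We have $H_j(S,R')=0$ for $j\le n-1$. The map $H_n(S)\to H_n(S,R')$ is Poincar\'e dual to $H^{n-1}(S)\to H^{n-1}(R)$, which is onto because $R$ is a homotopy retract of $S$. Therefore
\[
H_j(R')\xrightarrow{\ \cong\ }H_j(S)\xrightarrow{\ \cong\ }H_j(X)\qquad(j\le n-1).
\]
The pair $(S,R)$ is $(n-1)$-connected. So for $j\ge n$, duality and excision give
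\[
H_j(R')\cong H^{2n-1-j}(S,R)=0=H_j(X).
\]
The claim follows from Whitehead's theorem.

Compose $g|_{R'}$ with a homotopy inverse of $g|_R$. We get a homotopy equivalence $R'\to R$ whose restriction to $\partial R$ is homotopic to the inclusion. After a homotopy it is the identity on $\partial R$, and then it is a homotopy equivalence relative to $\partial R$ \cite[Proposition 0.19]{Ha}. Hence $S=R\cup_{\partial R}R'\simeq R\cup_{\partial R}R$.
\end{proof}

\begin{theorem}\label{thm:sufficient}
Let $E$ be exceptional, and let $B$ be obtained from $N$ by removing the interiors of $L(E)$ disjoint closed discs. Then $S(E)\simeq\partial D(E|_B)$.
\end{theorem}

\begin{proof}
$\bullet$ \emph{Cases} (E1) \emph{and} (E2). Here $E|_B$ is trivial. So
\[
\partial D(E|_B)=B\times S^{n-1}\cup\partial B\times D^n,
\]
whose homotopy type depends only on that of the pair $(B,\partial B)$. The inclusion of each boundary sphere into $B$ is a homotopy equivalence. For $n\ge3$ this follows from van Kampen's theorem and excision, and for $n\le2$ from the classification of curves and surfaces. In case (E1) we obtain $S^{n-1}\times D^n\simeq S$. In case (E2) we have $(B,\partial B)\simeq S^{n-1}\times([0,1],\{0,1\})$, and we obtain $S^{n-1}\times S^n\simeq S$.

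In the remaining cases $B=N_0$.

$\bullet$ \emph{Case} (E3) \emph{with $n\le2$.} In these dimensions $N$ is diffeomorphic to the standard projective space, and fibre homotopy equivalent bundles of rank $n$ are isomorphic. So the claim follows from Example~\ref{ex:proj}.

$\bullet$ \emph{Case} (E3) \emph{with $n\ge3$.} The hypothesis of Lemma~\ref{lem:double} is invariant under fibre homotopy equivalence, so it suffices to verify it for $E=k\lambda$. Let $G$ be the group of unit scalars in $\mathbb K=\R$ or $\mathbb C$. The projection
\[
g\colon S(k\lambda)=\big(S(\lambda)\times S^{n-1}\big)/G\to S^{n-1}/G=\mathbb{KP}^{k-1}
\]
is a bundle with fibre $S(\lambda)$, which is a homotopy sphere of dimension $n$ or $n+1$. So $g$ is a core. In the complex case, $gs$ is a homotopy equivalence for any section $s$ over $N_0$, by \eqref{eq:gysin}. In the real case, the double covering $\tilde N_0$ is a homotopy $n$-sphere with two discs removed, so $\tilde N_0\simeq S^{n-1}$. Lemma~\ref{lem:involution} gives an equivariant homotopy equivalence $\tilde N_0\to S^{n-1}$. Its graph defines a section $s$ for which $gs$ is a homotopy equivalence.

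$\bullet$ \emph{Cases} (E4) \emph{and} (E5). Let $s$ be any section over $N_0$. If $N$ is a homotopy sphere, then $N_0$ is contractible, and we let $g\colon S\to N_0$ be constant. Otherwise let $g\colon S\to N_0$ be the map in (E4). By \eqref{eq:gysin}, $gs$ is then bijective on $H^4$, and hence on the ring $H^*(N_0;\Z)=\Z[x]/(x^k)$. In both cases $gs$ is a homotopy equivalence. By \eqref{eq:gysin} again, $g$ is bijective on $H_j$ for $j\le n-1$, and it is onto for $j=n$. As the spaces are simply connected, $g$ is a core, and Lemma~\ref{lem:double} applies.
\end{proof}

\end{document}
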